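\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bdry}{\partial}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\s}{\mathfrak{s}}

\title{On triples of lens space fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all triples of lens spaces that arise as the Dehn fillings of one irreducible, non-Seifert fibered $3$--manifold with torus boundary, together with the homology classes of the three cores. They come from the two families of Baker-Doleshal-Hoffman and from a third, toroidal family that must be added to the classification those authors conjectured. We prove the amended conjecture whenever the core of the largest filling is a $(1,1)$--knot, and we reduce it in general to the conjecture that Floer simple knots in lens spaces are simple.
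\end{abstract}

\maketitle

\section{Introduction}
By the Cyclic Surgery Theorem \cite{CGLS}, the lens space fillings of an irreducible, non-Seifert fibered $3$--manifold with torus boundary have mutual distance $1$, so there are at most three. Baker-Doleshal-Hoffman \cite{BDH} found two families $\A$ and $\B$ that attain this bound. They showed that these contain every hyperbolic example obtained by filling the exterior of the Minimally Twisted 5 Chain, and they conjectured that there are no other examples at all. We assume no surgery description and prove
\begin{itemize}
\item Theorem~\ref{thm:main}, which determines the three lens spaces, the homology classes of the cores, and the Thurston norm of every manifold attaining the bound,
\item Theorem~\ref{thm:oneone}, which determines the manifold itself when the core of its largest filling is a $(1,1)$--knot, and
\item Theorem~\ref{thm:toroidal}, which shows that a third family $\CC$ is needed in these statements and in the conjecture.
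\end{itemize}
We do not prove the amended conjecture in full; Remark~\ref{rem:open} says what remains. All manifolds are compact, connected and oriented, and $S^3$ and $S^1\times S^2$ count as lens spaces.

\subsection{Triples of lens space fillings and three families}
Write $M(\delta)$ for the filling of $M$ along a slope $\delta$, and $K_\delta\subset M(\delta)$ for its core. The {\em order} of a lens space is that of its first homology, taken to be $0$ for $S^1\times S^2$.

Let $M_3$ be the Magic Manifold, the exterior of the $(2,2,2)$--pretzel link, with the coordinates of \cite{BDH}. The components of this link may be oriented so that any two have linking number $-1$. Put
\[ \A=\{A_{k,l}=M_3(2-\tfrac1k,3-\tfrac1l)\mid k,l\in\Z\},\qquad \B=\{B_y=M_3(\tfrac52,y)\mid y\in\Q\cup\{\infty\}\}.\]
The fillings $1,2,\infty$ of these manifolds are lens spaces, computed in \cite{BDH}, and their cores are $(1,1)$--knots \cite[Theorem 4]{BDH}. For $A_{k,l}$ the orders are
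\begin{equation}\label{eq:orders}
|2kl+k+2l-1|,\qquad |3kl-3k-5l+2|,\qquad |5kl-2k-3l+1|.
\end{equation}
For coprime $r,s\geq2$, let $C_{r,s}$ be the exterior of the connected sum of the torus knot $T_{r,s}\subset S^3$ with the core of a Heegaard solid torus of $\RP^3$. These manifolds form the family $\CC$.

Say two manifolds $M$ and $M'$, each with three lens space fillings, are {\em twins} if there is a bijection $\delta\mapsto\delta'$ between the three slopes such that, for each $\delta$, some orientation preserving homeomorphism $M(\delta)\to M'(\delta')$ carries $[K_\delta]$ to $\pm[K_{\delta'}]$.

\begin{theorem}\label{thm:main}
Let $M$ be an irreducible, non-Seifert fibered $3$--manifold with torus boundary and three lens space fillings. Then $M$ has an irreducible, non-Seifert fibered twin $M'$ that belongs, up to mirroring, to $\A$, $\B$ or $\CC$. The two manifolds have the same Turaev torsion and Thurston norm, and one fibers over the circle if and only if the other does.
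\end{theorem}

\begin{proof}
The three slopes have mutual distance $1$ by \cite{CGLS}. Section~\ref{sec:lattices} associates two lattices to such a triple, Theorem~\ref{thm:lattices} classifies them, and Theorem~\ref{thm:twin} builds $M'$ from the classification.
\end{proof}

In particular, the triples of lens spaces that occur are exactly those of the irreducible, non-Seifert fibered members of the three families and their mirrors. The amended form of \cite[Conjecture 2]{BDH} is the following.

\begin{conj}\label{conj:amended}
Every $M$ as in Theorem~\ref{thm:main} is homeomorphic to a member of $\A$, $\B$ or $\CC$.
\end{conj}

\begin{remark}
Theorem~\ref{thm:main} is an analogue of Greene's solution \cite{Greene} of the realization problem for lens space surgeries on knots in $S^3$. We follow his strategy of combining sharp $4$--manifolds, Donaldson's theorem and changemakers. Our use of flow and cut lattices is modeled on \cite{GreeneMut, McCoy}. For surgeries between a lens space and $S^1\times S^2$, the homology classes were determined by Greene-Liang-Luecke \cite{GLL}, completing work of Baker-Buck-Lecuona \cite{BBL} and Cebanu. Audoux-Lecuona-Roukema \cite{ALR} treat knots in $S^3$ that come from the Minimally Twisted 5 Chain. In Theorem~\ref{thm:main} none of the three lens spaces is prescribed.
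\end{remark}

\subsection{Simple knots and $(1,1)$--knots}
A knot in a lens space is a {\em $(1,1)$--knot} if it meets each Heegaard solid torus in one boundary-parallel arc. It is {\em simple} if these arcs lie in meridional disks whose boundaries meet minimally. Each torsion homology class contains exactly one simple knot. A knot in a rational homology sphere $Y$ is {\em Floer simple} if its $\HFK$ has rank $|H_1(Y)|$. A $(1,1)$--knot in a lens space of positive order is simple if and only if it is Floer simple \cite[Proposition 3.3]{Hedden}.

\begin{theorem}\label{thm:oneone}
For $M$ as in Theorem~\ref{thm:main} the following are equivalent.
\begin{enumerate}
\item $M$ is homeomorphic to a member of $\A$, $\B$ or $\CC$.
\item The core of a lens space filling of largest order is a $(1,1)$--knot.
\item The core of some lens space filling is a simple knot.
\end{enumerate}
\end{theorem}

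\begin{proof}
That (1) implies (2) follows from \cite[Theorem 4]{BDH} and Theorem~\ref{thm:toroidal}. The core of a largest filling is Floer simple by Lemma~\ref{lem:alex}, so (2) implies (3).

Assume $K_\delta$ is simple. Then $M(\delta)$ is not $S^1\times S^2$ or $\RP^3$, where a simple knot has reducible or solid torus exterior. Let $M'$ be the twin given by Theorem~\ref{thm:twin}. By that theorem its core $K_{\delta'}$ is Floer simple. It is also a $(1,1)$--knot, by \cite[Theorem 4]{BDH} or Theorem~\ref{thm:toroidal}, and so it is simple. Homologous simple knots are isotopic, so $M\cong M'$.
\end{proof}

The duals of doubly primitive knots in $S^3$ and $S^1\times S^2$ are simple \cite{Berge,BBL}. Thus Theorem~\ref{thm:oneone} extends the classification of such knots with an extra lens space surgery in \cite[Theorem 10]{BDH}. Together with Lemma~\ref{lem:alex} it also gives the following.

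\begin{cor}\label{cor:bgh}
Conjecture~\ref{conj:amended} follows from the conjecture of Baker-Grigsby-Hedden \cite[Conjecture 1.5]{BGH} that Floer simple knots in lens spaces are simple. \qed
\end{cor}

\begin{remark}\label{rem:open}
What remains of Conjecture~\ref{conj:amended} is to show that condition (2) always holds. We have not done this, nor have we excluded a hyperbolic twin of a member of $\CC$.
\end{remark}

\subsection{Toroidal manifolds with three lens space fillings}

\begin{theorem}\label{thm:toroidal}
The manifold $C_{r,s}$ is irreducible, toroidal and not Seifert fibered. It has lens space fillings of orders $2$, $2rs-1$ and $2rs+1$, and the cores of the last two are $(1,1)$--knots. If $rs\not\equiv2 \pmod 4$, it is not homeomorphic to a member of $\A$ or $\B$.
\end{theorem}

\begin{proof}
The manifold is the union of the exterior of $T=T_{r,s}$ and a cable space $Z$ whose exceptional fiber has order $2$. The regular fiber of $Z$ is a meridian of both $T$ and the connected sum. This gives the first assertion, and filling along the fiber returns $\RP^3$.

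A filling at distance $1$ from the fiber turns $Z$ into a solid torus, and so produces a half-integral surgery on $T$. Twisting along a vertical annulus of $Z$ changes the surgery coefficient by $1$, so all half-integers occur. The surgeries $rs\pm\frac12$ are lens spaces \cite{Moser}, and the dual of $T$ lies on their Heegaard tori. The core of the filling is a regular fiber of $Z$, hence a two-strand cable of this dual whose slope has distance $1$ from the torus framing. It projects to the Heegaard torus with one crossing, so it is a $(1,1)$--knot.

By \cite{MP}, the non-hyperbolic members of $\A\cup\B$ are the $A_{k,l}$ with $k\in\{-1,0,1\}$ or $l\in\{0,1\}$, and the $B_y$ with $y\in\{0,1,\frac32,2,3,\infty\}$; here $B_{3/2}=A_{2,2}$. The latter have orders $\{2,11,13\}$ or $\{3,5,8\}$. By \eqref{eq:orders}, if one of the former has a filling of order $2$, then either its other two orders are at most $7$ or their mean is $|8l-4|$. For $C_{r,s}$ this mean is $2rs\geq12$.
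\end{proof}

\begin{remark}
These connected sums appear in \cite[Theorem 12]{BDH}, but with only one lens space surgery. The second arises because the core of $\RP^3$ has two framings that yield $S^3$. Thus \cite[Conjecture 2]{BDH} fails as stated, though these examples do not affect its hyperbolic case.
\end{remark}

\section{Notation and Conventions}

\subsection{Linear lattices and fans}
The {\em norm} of a vector is $x^2=x\cdot x$. A {\em unit} has norm $1$ and a {\em root} has norm $2$. A non-zero vector is {\em irreducible} if it is not a sum $y+z$ with $y,z\neq0$ and $y\cdot z\geq0$. For integers $a_i\geq2$, the {\em linear lattice} $(a_1,\dots,a_r)$ has a {\em vertex basis} $x_1,\dots,x_r$ with $x_i^2=a_i$, $x_i\cdot x_{i+1}=-1$, and all other products zero. It is indecomposable and has no units. We write $2^{[k]}$ for $k$ consecutive $2$'s, and $[a_1,\dots,a_r]=a_1-1/[a_2,\dots,a_r]$.

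A {\em fan} is a graph made of a path, the {\em spine}, whose vertices have consecutive integer heights, and at least two {\em spokes} joining spine vertices to one further vertex, the {\em apex}. Each end of the spine meets a spoke. A {\em tier} is the set of all spokes at one height, when non-empty. Let $E$ be the set of edges. For a spoke $i$ of height $h_i$, let $e_i\in\Z^E$ be the path that climbs the spine from the bottom and leaves along $i$. We often use one letter for a spoke and its path.

The {\em cycles} $e_i-e_j$ span the {\em flow lattice} of the fan. Ordering the spokes by height shows that it is linear, with $a_i=2+h_i-h_{i-1}$. Every linear lattice arises this way, and its irreducible vectors are exactly the cycles \cite[Section 3]{Greene}. For $i,j\neq k$,
\begin{equation}\label{eq:product}
(e_i-e_k)\cdot(e_j-e_k)=1+\delta_{ij}+o(i,j),
\end{equation}
where $o(i,j)=\min(|h_i-h_k|,|h_j-h_k|)$ if $i$ and $j$ lie on the same side of $k$, and $o(i,j)=0$ otherwise. The product of two cycles with no common spoke is, up to sign, their number of common spine edges.

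The orthogonal complement of the flow lattice is the {\em cut lattice}. The stars of the spine vertices form a vertex basis for it, with norms the degrees. Its irreducible vectors, the {\em bonds}, are up to sign the sums of the stars along subpaths of the spine. It is also the flow lattice of the {\em dual fan}, whose spokes are the original spine edges together with one original spoke from each end.

A vector $x$ is {\em thin} if its edge coordinates lie in $\{0,\pm1\}$. If $x=y+z$ is thin then $y\cdot z\leq0$. When equality holds, $y$ and $z$ are thin with disjoint supports, and we call them {\em parts} of $x$.

\begin{lemma}\label{lem:clique}
Suppose all differences of the vectors $g_1,\dots,g_k$ are irreducible in a linear lattice. Then $g_i-g_j=\epsilon(e_{\phi(i)}-e_{\phi(j)})$ for a sign $\epsilon$ and an injection $\phi$ into the spokes. If $k=3$, then after renumbering $(g_1-g_3)\cdot(g_2-g_3)=1$.
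\end{lemma}
\begin{proof}
Two cycles differ by a cycle only if they have the same positive spoke or the same negative spoke. Apply this to the $g_i-g_1$. For the last assertion apply \eqref{eq:product} at the spoke of middle height.
\end{proof}

\subsection{Sharp $4$--manifolds}
The {\em lattice} of a $4$--manifold is its second homology with the negative of the intersection form. Let $X$ be simply connected and negative definite, with boundary a lens space $Y$ of positive order and lattice $\Lambda$. Then $H_1(Y)=\Lambda^*/\Lambda$, and spin$^c$ structures on $Y$ are classes of characteristic covectors modulo $2\Lambda$. Each $\chi$ in the class $\s$ satisfies $\chi^2\geq b_2(X)-4d(Y,\s)$ \cite{OSd}. Call $X$ {\em sharp} if equality is attained in every class. The linear plumbing $X(Y)$ bounded by $Y$ with weights at most $-2$ is sharp \cite{OSdouble}. Denote its lattice by $\Lambda(Y)$, with $\Lambda(S^3)=0$.

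\begin{lemma}\label{lem:sharp}
The lattice of $X(Y)\cup X(-Y)$ is $\Z^E$, with $\Lambda(Y)$ and $\Lambda(-Y)$ the flow and cut lattices of a fan. Any sharp $X$ bounded by $Y$ has lattice $\Lambda(Y)\oplus\Z^k$, compatibly with the identifications of the discriminant groups with $H_1(Y)$.
\end{lemma}
\begin{proof}
The lattice of $X\cup X(-Y)$ is some $\Z^N$ \cite{Donaldson}, and that of $X$ is the complement of $\Lambda(-Y)$. As both pieces are sharp, each characteristic covector of $\Lambda(-Y)$ of least norm in its class extends to an element of $\{\pm1\}^N$.

Let $x\in\Lambda(-Y)$ be thin with respect to its own fan. A $\pm1$ vector on the edges that agrees with $x$ on its support restricts to a characteristic covector $\chi$ of least norm in its class, and $\chi(x)=x^2$. Hence $x$ also has coordinates $0,\pm1$ in $\Z^N$. Apply this to $x_i$, to $x_i+x_{i+1}$, and to $x_i\pm x_j$ for $|i-j|\geq2$. Consecutive basis vectors then share exactly one coordinate, and the others share none. So $\Lambda(-Y)$ is embedded as in its fan, with $k$ coordinates unused. Since $\Lambda(Y)$ has no units, $k=0$ when $X=X(Y)$. In every case the identification with $H_1(Y)$ is the gluing map of this one embedding.
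\end{proof}

\section{On the lattices of a triple of lens space fillings}\label{sec:lattices}
From now on $M$ is irreducible, is not a solid torus, and has three lens space fillings of mutual distance $1$. No non-trivial surgery on a knot in $S^1\times S^2$ with irreducible exterior returns $S^1\times S^2$ \cite{Gabai,Scharlemann}, so $b_1(M)=1$. The order of a filling is then the absolute value of a linear function of the slope. We may therefore write the slopes as $\alpha$, $\beta$ and $\gamma=\alpha+\beta$, with orders
\[ p,\qquad q,\qquad n=p+q.\]
Put $Y=M(\gamma)$ and $K=K_\gamma$, oriented parallel to $\beta$. Label the slopes so that the framings $\beta$ and $\alpha$ of $K$ have rational self-linking numbers $-q/n<0$ and $p/n\geq0$. If one order is zero, this may require mirroring $M$. If $p>0$, mirroring exchanges $\alpha$ and $\beta$.

\subsection{A few technical tools}
Floer homology is taken in characteristic $2$. We use three facts.
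\begin{enumerate}[(F1)]
\item There is an exact triangle $\HF(Y)\to\HF(M(\beta))\to\HF(M(\alpha))$ of $2$--handle cobordism maps \cite{OSdouble}. It also holds with twisted Novikov coefficients for which $\HF(S^1\times S^2)=0$ \cite[Theorem 3.1]{AP}. We use these when $p=0$. The ranks are then always $n,q,p$, so the first map is onto. When $p=0$ the twisted triangle also shows that every $M(\gamma+j\alpha)$, $j\in\Z$, is an L-space.

\item The L-space slopes of $M$ form an interval that omits the rational longitude, and $K_\delta$ is Floer simple exactly when $\delta$ lies in its interior. Let $\rho\colon H_1(M)\to\Q$ be the homomorphism with $\rho(\gamma)=1$. The Turaev torsion, expanded in the direction of increasing $\rho$, is the formal sum of a subset $S\subset H_1(M)$. For interior $\delta$ with $\rho(\delta)>0$ we have $S+\delta\subset S$, and $\HFK(K_\delta)$ is supported on a translate of $S\setminus(S+\delta)$. The interval is determined by $S$ and one interior slope. See \cite[Theorem 1.6 and Sections 2--3]{RR}.

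\item For a Floer simple knot $K\subset Y$, the generator of $\HFK$ in the spin$^c$ structure $\s$ has Alexander grading $a(\s)=\frac12(d(Y,\s)-d(Y,\s+K))$, up to a sign fixed by conventions \cite[Section 3]{NW}. The Alexander graded group detects fiberedness and the largest Euler characteristic of a rational Seifert surface \cite[Theorems 2.2 and 2.3]{NW}.
\end{enumerate}

\begin{lemma}\label{lem:alex}
The knot $K$ is Floer simple and is not homologous to the core of a Heegaard solid torus; in particular $n\geq2$. One of the functions $A=\pm a$ satisfies $A(\s+K)-A(\s)\equiv q/n \pmod 1$ and
\[ -1-jp/n\;\leq\; A(\s+jK)-A(\s)\;\leq\;1+jq/n\qquad(j\geq0).\]
If $p=0$, the upper bound may be replaced by $1$.
\end{lemma}
\begin{proof}
The slopes $\gamma+j\alpha$ and $\gamma+j\beta$ with $j\geq0$ are interior, and so are the $\gamma-j\alpha$ when $p=0$. Thus $K$ is Floer simple. If it were homologous to a core, then by (F3) it would have a rational Seifert disk, and $M$ would be a solid torus.

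Identify spin$^c$ structures with cosets of $\langle\gamma\rangle$ as in (F2). Let $x_\s$ be the lowest element of $S$ in the coset $\s$. By (F3), $\rho(x_\s)=A(\s)$ up to a constant, where $A=\pm a$. In $H_1(Y)$ we have $\beta=K=-\alpha$, while $\rho(\beta)=q/n$ and $\rho(\alpha)=p/n$. This gives the congruence. The three bounds hold because $S$ contains $x_{\s+jK}+\gamma+j\alpha$, $x_\s+\gamma+j\beta$ and, when $p=0$, $x_\s+\gamma-j\alpha$.
\end{proof}

\subsection{The two lattices}
Let $C=\Lambda(Y)$ and $F=\Lambda(-Y)$. These are the flow and cut lattices of a fan $D$ with edge set $E$. Attach a $2$--handle along $K$ to $X(Y)$ with framing $\beta$, and to $X(-Y)$ with framing $\alpha$. Call the resulting lattices $L$ and $L'$. They have determinants $q$ and $p$. Intersection with the cocores gives surjections $v\colon L\to\Z$ and $v'\colon L'\to\Z$ with kernels $C$ and $F$.

A vector $w\in L$ with $v(w)=1$ consists of the core of the handle and a relative cycle bounded by $K$. Its projection to $C^*$ represents $[K]$ and has norm $w^2-q/n$. The same holds for $w'\in L'$ with $v'(w')=1$, with $p$ in place of $q$. For a suitable sign of $v'$, the two relative cycles glue to a vector $\kappa\in\Z^E$ with
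\begin{equation}\label{eq:kappa}
\kappa\cdot x=w\cdot x\ \ (x\in C),\qquad \kappa\cdot x=w'\cdot x\ \ (x\in F),\qquad \kappa^2=w^2+w'^2-1.
\end{equation}
Since $F=C^\perp$, every $\kappa$ that satisfies the first equation arises from some $w'$.

\begin{lemma}\label{lem:form}
We have $L=\Lambda(M(\beta))\oplus\Z^k$. If $p>0$ then $L'=\Lambda(-M(\alpha))\oplus\Z^{k'}$. If $p=0$ then $L'=\Z\nu\oplus\Z^{k'}$, where $\nu$ spans the radical and $v'(\nu)^2=n$.
\end{lemma}
\begin{proof}
By (F1), each generator of $\HF(M(\beta))$ is hit by the map of some spin$^c$ structure $\mathfrak t$ on the cobordism. This map has degree $(c_1(\mathfrak t)^2+1)/4$, which must then be the difference of the correction terms at the two ends. So $X(Y)$ remains sharp when the handle is added, and Lemma~\ref{lem:sharp} applies. For $p>0$, mirror $M$ to treat $L'$. For $p=0$, cap off with $S^1\times B^3$ and apply \cite{Donaldson}; here $F$ has index $|v'(\nu)|$ in $L'/\Z\nu$.
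\end{proof}

\begin{lemma}\label{lem:interval}
For each characteristic covector $\chi$ of $L$, the set $\{v(x)\mid x^2\leq\chi(x)\}$ is an interval of integers. The same holds for $L'$ and $v'$.
\end{lemma}
\begin{proof}
Let $V_j\in\Z$ be the minimum of $\frac12(x^2-\chi(x))$ over the $x$ with $v(x)=j$. As $x$ varies, the restriction of $\chi-2x$ to $C$ runs over one class $\s_j$. Replacing $j$ by $-j$ if necessary, $\s_j=\s_0+jK$. Complete the square and use the sharpness of $X(Y)$. Up to an affine function of $j$, this gives $V_j=-\frac12d(Y,\s_j)+j^2q/2n$. So, up to a constant,
\[ g_j:=V_{j+1}-V_j=a(\s_j)+jq/n.\]
For $L'$ we get $g_j=-a(\s_j)+jp/n$ in the same way.

The $g_j$ are integers, so $A=-a$ in Lemma~\ref{lem:alex} unless $2q/n\in\Z$. In that case $p=q$ or $p=0$, the bounds of that lemma are symmetric, and we may still take $A=-a$. For either lattice the bounds now give $g_{i+j}\geq g_i-1$ for $j\geq0$. Thus once $V$ has increased it never decreases, and its sublevel sets are intervals.
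\end{proof}

\subsection{Changemaker pairs}
Let $N=\Lambda\oplus\Z^k$, where $\Lambda$ is linear, zero, or a radical $\Z\nu$. Let $v\colon N\to\Z$ be a surjection whose kernel is definite and has no units. Choose an orthonormal basis $u_1,\dots,u_k$ of the second summand with $\sigma_i=v(u_i)$ positive and non-decreasing. In the degenerate case put $m=v(\nu)>0$, and change signs and add multiples of $\nu$ so that $\sigma_i\leq m/2$. Regard the $u_i$ as loops added to the fan of $\Lambda$, so that thin vectors and their parts make sense in $N$. The coefficient of $\nu$ plays no role in thinness.

When $\Lambda$ is linear, give its spokes integer {\em colors} $v_i$ with $v(e_i-e_j)=v_i-v_j$. Let $\Sigma$ be the set of subset sums of the $\sigma_i$, and let $\sigma=\max\Sigma$. Call $(N,v)$ a {\em changemaker pair} if the following sets are intervals of integers:
\begin{itemize}
\item $\Sigma$, so that $\sigma_i\leq1+\sigma_1+\dots+\sigma_{i-1}$;
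\item $R+\Sigma$, whenever $R$ is the set of colors occurring in a range of heights;
\item $m\Z+\Sigma$, in the degenerate case.
\end{itemize}
In particular, if such an $N$ has a unit then it has one with $v=1$. If it has none, then the colors in each range of heights form an interval.

\begin{lemma}\label{lem:change}\
\begin{enumerate}[(a)]
\item $(L,v)$ and $(L',v')$ are changemaker pairs.
\item Let $(N\oplus\Z w',v)$ be a changemaker pair in which $w'$ is a unit with $v(w')=1$. Suppose each $x\in N$ with $v(x)=2$ is a sum $y+z$ in $N$ with $v(y)=v(z)=1$ and $y\cdot z\geq-1$. Then $(N,v)$ is a changemaker pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Orient the edges, with $u_i$ positive, and let $\chi$ be the sum of the edge coordinates. Then $x^2\leq\chi(x)$ exactly when all these coordinates are $0$ or $1$. In the degenerate case the values of $v$ on such $x$ form $m\Z+\Sigma$. In the definite case, directing all spokes into the apex gives $\Sigma$. Given a range of heights with a spoke $i$ at its bottom, reverse $i$, direct the spine upward within the range, and direct the rest of the spine toward the range. This gives $R-v_i+\Sigma$. Lemma~\ref{lem:interval} applies to each of these sets.

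It remains to treat $\Sigma$ in the degenerate case. For $x=x_0\nu+\sum x_iu_i$ put $\chi(x)=\sum x_i-2x_0$. Then $x^2\leq\chi(x)$ reads $\sum\binom{x_i}{2}\leq-x_0$. Since $x_i\leq1+\binom{x_i}{2}$, such an $x$ has $v(x)\leq\sigma+x_0m/2$. Hence
\begin{equation}\label{eq:window}
x^2\leq\chi(x)\ \text{ and }\ v(x)>\sigma-m/2\quad\Longrightarrow\quad v(x)\in\Sigma.
\end{equation}
The values of $v$ on these $x$ include $\sigma$ and are unbounded below, so they include every integer up to $\sigma$. Taking complements of subsets, $\Sigma$ contains every integer in $[0,m/2)$. In particular it contains each $\sigma_i-1$, so it is an interval.

(b) Each set in question becomes an interval when $\{0,1\}$ is added, so its gaps are single integers. Let $\chi$ be the covector used for this set in (a), and let $G(x)=x^2-\chi(x)$, which is even. The two values adjacent to a gap are taken by vectors $x$ and $x+y+z$ on which $G$ vanishes, with $y,z$ as in the hypothesis. Then $G(x+y)+G(x+z)=-2y\cdot z\leq2$. So one of $x+y$ and $x+z$ has $G\leq0$ and fills the gap. For $\Sigma$ in the degenerate case, a first gap would have the form $\sigma_i-1<m/2$. Apply the argument to the complementary gap $\sigma-\sigma_i+1$ and use \eqref{eq:window}.
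\end{proof}

\section{Classification of the lattices}\label{sec:class}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:lattices}
Either $p=0$ and $F=(2,3,2,2,3)$, or one of the pairs $C\subset L$ and $F\subset L'$ has the following form. The smaller lattice has a vertex basis $x_1,\dots,x_r$ with norms $a_1,\dots,a_r$, a vector $w$ extends it to a basis of the larger lattice, and for some $i$ one of the following holds.
\begin{enumerate}[(i)]
\item $w^2=2$ and $w\cdot x_i=w\cdot x_{i+1}=-1$. The pair $\{[a_i,\dots,a_1],[a_{i+1},\dots,a_r]\}$ has the form $\{2-\frac1k,3-\frac1l\}$ or contains $\frac52$.
\item $w^2=1$, $a_i=3$, and $w$ has products $1,-1,1$ with $x_{i-1},x_i,x_{i+1}$. The larger lattice has determinant $2$.
\end{enumerate}
In both cases $w$ is orthogonal to the remaining $x_j$.
\end{theorem}

\begin{proof}
First suppose that both $L$ and $L'$ contain units. By Lemma~\ref{lem:change} and \eqref{eq:kappa} we may take $w$ and $w'$ to be units and $\kappa$ to be a single edge. Passing to the dual fan if necessary, it is a spoke $k$ of $D$. Then $w^\perp\subset L$ is $C$ with the $k$--th coordinate deleted. By \eqref{eq:product}, this is the orthogonal sum of the sublattices coming from the spokes above, below, and level with $k$. The first two are definite without units, so by Lemma~\ref{lem:form} one of them is zero. Thus $k$ lies in an extreme tier and $K$ is homologous to a core, contrary to Lemma~\ref{lem:alex}.

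When $p=0$ the lattice $L'$ has units, and when $p>0$ the two pairs play symmetric roles. So we may assume that $L$ has no units. Then $L$ is linear and its spokes are colored. If there are at least three colors, Lemma~\ref{lem:three} gives (i). If there are two, Lemma~\ref{lem:two} produces a unit $w'\in L'$. Lemmas~\ref{lem:patterns}, \ref{lem:nounit} and \ref{lem:unit} then finish the proof by examining its orthogonal complement.
\end{proof}

\subsection{Two colors}

\begin{lemma}\label{lem:two}
Suppose $L$ has no units and has two colors. Then $L'$ has a unit $w'$ with $v'(w')=1$. The spokes of the dual fan of $D$ fall into non-empty blocks $Q_1,Q_2,Q_3,Q_4$, of heights $\leq0$, $0$, $1$ and $\geq1$ respectively. Up to sign, pairing with $w'$ is given on $F$ by coloring the blocks in the pattern $0110$ or $0101$. For each color, one of its two blocks is a single spoke.
\end{lemma}
\begin{proof}
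Let $P$ and $R$ be the color classes of $L$. Neither is a single spoke. Otherwise $v$ would be an edge coordinate, of norm less than $1$ in $L^*$, whereas its norm is $\det C/\det L=n/q\geq1$.

The cycles within $P$ and those within $R$ are irreducible in $C$ and span complementary subgroups. By Lemma~\ref{lem:clique}, $P$ and $R$ correspond to sets that cover the spokes of $D$ and have exactly one spoke $f_0$ in common. Let it correspond to $i_0\in P$ and $k_0\in R$, and put $P'=P\setminus\{i_0\}$ and $R'=R\setminus\{k_0\}$. Reversing all edges of $D$ if necessary,
\[ e_i-e_{i_0}=f_i-f_0\quad(i\in P'),\qquad e_k-e_{k_0}=\epsilon(f_k-f_0)\quad(k\in R').\]
Computed in $D$, the product of these two cycles is $\epsilon(1+o(f_i,f_k))$. Computed in $L$, its absolute value is at most $\min(|h_i-h_{i_0}|,|h_k-h_{k_0}|)$. So $f_i$ and $f_k$ lie strictly on opposite sides of $f_0$, and in $L$ the two cycles share exactly one spine edge, with sign $\epsilon$.

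As this holds for all $i$ and $k$, the shared edge $s$ is always the same. It separates $i_0$ from $P'$ and $k_0$ from $R'$. Thus each side of $s$ contains two of the sets $\{i_0\},\{k_0\},P',R'$, and one of those two sits entirely at the endpoint of $s$.

Let $a-1$ and $b-1$ be the distances from $i_0$ and $k_0$ to $s$. Let $z$ be the spine vertex of $D$ at distance $a$ from $f_0$ toward $P'$, and $z'$ the one at distance $b$ toward $R'$. Put $w=e_{k_0}-e_{i_0}$.
\begin{itemize}
\item If $i_0$ and $k_0$ are on the same side of $s$, then $\epsilon=1$, $w^2=a+b$, $w\cdot(f_i-f_0)=a$ and $w\cdot(f_k-f_0)=-b$. Let $\kappa$ be the spine path from $z'$ to $z$.
\item Otherwise $\epsilon=-1$, $w^2=a+b+1$, and these products are $a+1$ and $b+1$. Let $\kappa$ be the spoke $f_0$, directed away from the apex, plus the spine paths from it to $z$ and $z'$.
\end{itemize}
In both cases $\kappa$ and $w$ agree on $C$ and have the same norm. So \eqref{eq:kappa} gives a unit $w'$.

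The degrees strictly between $z$ and $z'$ are $2^{[a-1]},3,2^{[b-1]}$. The vertices $z$, $z'$ and this trivalent vertex cut the spokes of the dual fan into four blocks, with $|Q_2|=a$ and $|Q_3|=b$. The boundary of $\kappa$ gives the pattern $0110$ in the first case and $0101$ in the second. Finally, $Q_1$ is a single spoke exactly when $P'$ sits at the endpoint of $s$, and likewise for $Q_4$ and $R'$. This gives the last assertion.
\end{proof}

\subsection{Three or more colors}
Consider any changemaker pair whose lattice is linear, with colors $0,1,2,\dots$. A {\em transition of index $u$} is either a tier containing the colors $u-1$ and $u$, or two consecutive tiers with no common color, one containing $u-1$ and the other $u$. A {\em step} of the transition is a cycle $e_j-e_i$ with spokes in it of colors $v_i=u-1$ and $v_j=u$.

The colors in any range of heights form an interval. Hence a range that contains both a color less than $u$ and a color at least $u$ contains a transition of index $u$. Steps of distinct transitions share no spine edge. So steps of different indices have product $-1$ if they share a spoke, and $0$ otherwise. Transitions of indices $u$ and $u+1$ are {\em tied} if both take the color $u$ from the same tier, and that tier has only one spoke of this color.

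\begin{lemma}\label{lem:steps}
Let $s$ and $\tilde s$ be steps of different indices. If they share no spoke, then $s-\tilde s$ is thin and has no non-zero proper part in $\ker v$. In this case, and also when their transitions are tied, $s-\tilde s$ is irreducible in $\ker v$.
\end{lemma}
\begin{proof}
In the first case a non-zero proper part is a cycle joining a positive spoke of $s-\tilde s$ to a negative one. Any two such spokes have different colors.

In the tied case $\pm(s-\tilde s)=2e_j-e_i-e_l$, where $j$ is the only spoke of its color in the range spanned by $i,j,l$. Suppose this equals $y+z$ with $y,z\in\ker v$ and $y\cdot z\geq0$. The spoke $j$ contributes at most $1$ to $y\cdot z$, and every other edge at most $0$. So each coordinate of $y$ lies between $0$ and that of $y+z$, with at most one exception. The exception is a coordinate $\pm1$ outside the support, and it requires the coordinate of $y$ at $j$ to be $1$. If no spoke is exceptional, then $v(y)=0$ forces $y=0$ or $z=0$. If the spoke $k$ is exceptional, then $y$ or $z$ equals $e_j-e_k$. Then $k$ is a second spoke of the color of $j$ in the range, a contradiction.
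\end{proof}

\begin{lemma}\label{lem:three}
If $L$ has no units and at least three colors, then conclusion (i) holds.
\end{lemma}
\begin{proof}
{\bf Step 1: No two transitions are tied.}
Suppose $s$ and $\tilde s$ are steps of tied transitions. Then $s\cdot\tilde s=-1$, and $y=s-\tilde s$ is a cycle of $D$. If $L'$ has a unit, then by \eqref{eq:kappa} the inclusion $C\subset\Z^E$ extends to an embedding of $L$. As $y$ is thin there, $s\cdot\tilde s\geq0$, a contradiction.

Otherwise $L'$ is linear. It has at least three colors, by Lemma~\ref{lem:two} with the roles exchanged. Lemma~\ref{lem:steps} gives steps $s',\tilde s'$ of $L'$ such that $s'\cdot\tilde s'\leq0$ and $y'=s'-\tilde s'$ is a bond of $D$. Let $\kappa$ correspond to $s$ and $s'$ in \eqref{eq:kappa}. Then
\[ \kappa\cdot(y+y')-\kappa^2=1-s\cdot\tilde s-s'\cdot\tilde s'\geq2.\]
A cycle of a fan crosses a bond at most once in each direction. So $y+y'$ has coordinates $0,\pm1$, apart from at most one $\pm2$. The left side is therefore at most $1$, a contradiction.

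\smallskip\noindent
{\bf Step 2: There are three colors and one transition of each index.}
With four colors, Step 1 would give steps of indices $1,2,3$ with no common spokes. They are orthogonal, have norms at least $2$, and have irreducible differences in $C$. This contradicts Lemma~\ref{lem:clique}.

Suppose two transitions have the same index. If they have no common tier, their steps meet only at the apex, so they are orthogonal and their difference is irreducible in $C$. If they have a common tier, both consist of two tiers, and we choose steps through the same spoke of the common one. These have norms at least $3$ and product $1$, and they differ by a cycle. In either case, add a step of the other index that shares no spoke with them. This again contradicts Lemma~\ref{lem:clique}.

\smallskip\noindent
{\bf Step 3: The shape of $D$.}
Let $P_0,P_1,P_2$ be the color classes, and let $C_u$ be spanned by the cycles within $P_u$. Choose steps $s_1=e_j-e_i$ and $s_2=e_l-e_{j'}$ of indices $1$ and $2$ with $j\neq j'$, and put $y=s_1-s_2$.

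Cycles within two different colors share no spine edge, since otherwise there would be transitions of one index on both sides of it. So the $C_u$ are mutually orthogonal. If the transition of index $u$ has two tiers, then by its uniqueness it separates the colors less than $u$ from the rest. So no cycle within one color runs over a spine edge of $s_1$ or $s_2$.

Write $y=f_1-f_2$ as a cycle of $D$, with $f_1$ at height $0$ and $f_2$ at height $y^2-2\geq2$. By Lemma~\ref{lem:clique}, the non-zero $C_u$ correspond to sets $\Phi_u$ of spokes of $D$, and these are disjoint by orthogonality. The $C_u$ and $y$ span $C$, so each $\Phi_u$ contains exactly one of $f_1,f_2$, and every other spoke lies in some $\Phi_u$. Since $C_1\neq0$, one of $C_0,C_2$ is zero. Reversing the colors and the edges of $D$ as needed, assume $P_0=\{i\}$ and $f_1\in\Phi_1$. Put $\Phi_2=\{f_2\}$ if $C_2=0$.

By \eqref{eq:product}, $y\cdot(f_1-f)\geq1$ for every spoke $f\neq f_1$, with equality exactly when $f$ has height at most $0$. On $P_1$, the function $k\mapsto y\cdot e_k$ is a constant plus the indicator function of $\{j,j'\}$. It must attain an extreme value exactly once, so $P_1=\{j,j',j''\}$. Hence $\Phi_1=\{f_1,g,g'\}$, where
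\[ f_1-g=e_j-e_{j''},\qquad f_1-g'=e_{j'}-e_{j''},\]
and $g,g'$ have heights at most $0$. In the same way no spoke of $\Phi_2$ lies below $f_2$. Thus no spoke lies strictly between the ends of $y$, and one side of $y$ has exactly three spokes.

\smallskip\noindent
{\bf Step 4: Comparison with $L'$.}
The vector $s_1$ is orthogonal to $C_2$ and has products $1$, $0$, $s_1^2$ with $f_1-g$, $f_1-g'$, $y$. If $L'$ had a unit, then $s_1$ would lie in $\Z^E$ as in Step 1. It would be supported on $y$, because $s_1\cdot y=s_1^2$, and so it would be orthogonal to $g-g'$. It is not. Hence $L'$ is linear with at least three colors, and Steps 1--3 apply to it as well.

Let $\kappa$ consist of the spokes $f_1$ and $g'$, directed to the apex, and the spine path from height $s_1^2-1$ down to $0$. It agrees with $s_1$ on $C$ and has norm $s_1^2+1$. The corresponding $w'$ is therefore a root, and hence a step of $L'$. Step 3 gives a bond $y'$ with $w'\cdot y'=2$ and with no spoke of the dual fan strictly between its ends. The first property says that the subpath defining $y'$ contains the heights $s_1^2-1$ and $h_{g'}$. The second says that it has just one vertex of degree greater than $2$. Both the vertex at height $0$ and the vertex meeting the higher of $g,g'$ have degree at least $3$. So they coincide, and this vertex has degree $4$. Thus $y'^2=4$, and by symmetry $y^2=4$. If $-e$ is the lowest height of $D$, then
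\[ C=(e+2,2,4,\dots),\qquad F=(2^{[e]},4,2,\dots).\]

One side of $y'$ is a single tier of $e+1$ spokes. By symmetry, one of $\Phi_1,\Phi_2$ is a single tier; a different choice of steps changes $y$ only by roots and does not affect its sides. If it is $\Phi_1$, then $e=0$, and the side of $y'$ with three spokes is the other one. Then $F$ has rank $3$ and the spine of $D$ ends at height $2$. So $\Phi_2$ is a single tier in either case, and for some $k\geq0$
\[ C=(e+2,2,4,2^{[k]}),\qquad F=(2^{[e]},4,2,k+2).\]
If $g$ has height $0$, order the spokes $g',f_1,g,f_2,\dots$. Then $s_1$ gives (i) for $C\subset L$, with fractions $2-\frac1{e+2}$ and $3+\frac1{k+1}$. If $g'$ has height $0$, then $\pm w'$ gives (i) for $F\subset L'$, with fractions $3+\frac1{e+1}$ and $2-\frac1{k+2}$.
\end{proof}

\subsection{Blowing down}
Return to the situation of Lemma~\ref{lem:two}, with $a=|Q_2|$ and $b=|Q_3|$. From here on the letters $f,g$ denote spokes of the dual fan, and $\langle\,,\rangle$ denotes the form of $F$. Let $N$ be the orthogonal complement of $w'$ in $L'$, and write $v$ for the restriction of $v'$ to it. Projection identifies $N$ with the group $F$. Under this identification $v$ is, up to sign, the coloring of Lemma~\ref{lem:two}, and
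\[ x\cdot y=\langle x,y\rangle-v(x)v(y).\]

A vector $x$ with $v(x)=2$ is a sum of cycles of the dual fan with no cancellation along any edge. One of them, $y$, has $v(y)=1$, and $\langle y,x-y\rangle\geq0$. So $(N,v)$ is a changemaker pair by Lemma~\ref{lem:change}(b). The word thin now refers to $N$. We will use the following observation.
\begin{itemize}
\item[($\dagger$)] If $x$ is thin, $|v(x)|\leq1$, and no non-zero proper part of $x$ lies in $\ker v$, then $x$ is irreducible in $F$.
\end{itemize}
Indeed, if $x=y+z$, then both terms of $\langle y,z\rangle=y\cdot z+v(y)v(z)$ are at most $0$.

\begin{lemma}\label{lem:patterns}
Theorem~\ref{thm:lattices} holds in each of the following situations, and in those obtained by reversing heights.
\begin{enumerate}[(P1)]
\item The pattern is $0101$ and $a=b=1$.
\item The pattern is $0110$ and $a=b=1$. The block $Q_1$ either lies entirely at height $-1$, or consists of two spokes of which at least one has height $0$.
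\item The pattern is $0101$, $a=2$, and the other three blocks are single spokes.
\item The pattern is $0110$, $Q_1$ is a single spoke of height $0$, $a=1$ and $b=2$.
\item $p=0$ and $F=(2,3,2,2,3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (P1) the central vertex of $F$ becomes a root of $N$ orthogonal to the other vertices. So $L'$ has a summand $(2)$. By Lemma~\ref{lem:form} its determinant is $2$, which gives (ii).

In (P2) the vector $w$ from the proof of Lemma~\ref{lem:two} is a root. Up to sign it has product $-1$ with the two vertices of $C$ that contain $f_0$, and it is orthogonal to the rest. Each outer block determines one of the two fractions. A single spoke at distance $k$ from the adjacent block gives $[3,2^{[k]}]=2+\frac1{k+1}$. A block of $k$ spokes at distance $1$ gives $[3,k+1]=3-\frac1{k+1}$. Both equal $\frac52$ when $k=1$. Two spokes at distances $0$ and $k$ give $[4,2^{[k]}]=3+\frac1{k+1}$. One outer block is a single spoke, so (i) holds.

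In (P3), $F=(k,2,3,l)$, and $\pm w'$ has products $-1,0,1,-1$ with the vertices. Take $w=\pm w'-x_2-x_3$. In (P4), $F=(2,3,2,a_4,\dots)$, and $\pm w'$ has products $1,0,0,-1,0,\dots$. Take $w=\pm w'-x_1-x_2-x_3$. Each gives (i) with $i=2$. Finally, (P5) is the exception in the theorem.
\end{proof}

\begin{lemma}\label{lem:nounit}
If $N$ has no units, then (P2) or (P3) holds.
\end{lemma}
\begin{proof}
Here $N$ is linear; let $P_0,P_1,\dots$ be the color classes of its fan. Define the {\em runs} to be $Q_1$, $Q_2\cup Q_3$, $Q_4$ in the pattern $0110$, and the four blocks in the pattern $0101$. Distinct runs have no height in common, as $N$ has no units. If $f,f',f''$ lie in three consecutive runs, then
\begin{equation}\label{eq:runs}
(f'-f)\cdot(f''-f')=0.
\end{equation}
It follows that the difference of two spokes in non-adjacent runs is reducible in $N$.

By ($\dagger$) and Lemma~\ref{lem:clique}, $P_{u-1}\cup P_u$ corresponds to a set $\Psi_u$ of spokes of the dual fan. It lies in two adjacent runs, with one color class in each. The cycles within these sets generate $N$, so the $\Psi_u$ form a connected cover of the spokes.

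Distinct indices use distinct pairs of runs. Otherwise steps $s,\tilde s$ of those indices would have $\langle s,\tilde s\rangle\geq1$. Then $s\cdot\tilde s=0$ and $\langle s,\tilde s\rangle=1$. By Lemma~\ref{lem:steps} and ($\dagger$), $s-\tilde s$ would be irreducible in $F$. So $s$ and $\tilde s$ would share a spoke of the dual fan, giving $\langle s,\tilde s\rangle\geq2$. Hence there are as many colors as runs, and the two sets $\Psi_u$ that meet an inner run intersect and cover it.

Suppose $\Psi_u$ and $\Psi_{u+1}$ meet the same run $R$. We claim that $R$ corresponds to $P_u$ and has two spokes. By \eqref{eq:runs}, a cycle from $P_{u-1}$ to $P_u$ is orthogonal to one from $P_u$ to $P_{u+1}$, so $|P_u|\geq2$. Thus $P_u$ has the same image in both sets, and this image is $R$. The runs on either side of $R$ have the same color, whereas $P_{u-1}$ and $P_{u+1}$ do not. So the two signs $\epsilon$ in Lemma~\ref{lem:clique} are opposite, which forces $|P_u|=2$.

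\smallskip\noindent
{\bf Pattern $0110$.} By the claim $a=b=1$. Choose $f_i\in Q_i$. Because the signs are opposite, the cycles $f_1-f_2$, $f_3-f_2$ and $f_3-f_4$ of $N$ pass through one spoke of $P_1$. Their pairwise products are all $1$. By \eqref{eq:product}, no two of their other spokes lie on the same side of it, so one of the three is a root. The second has norm $3$, so $f_1$ has height $-1$ or $f_4$ has height $2$. This holds for every choice of $f_1$ and $f_4$, which gives (P2).

\smallskip\noindent
{\bf Pattern $0101$.} Steps across the two outer pairs of runs have product $-1$, so their indices are consecutive. Reversing colors and heights as needed, $\Psi_1\subset Q_3\cup Q_4$, $\Psi_2\subset Q_1\cup Q_2$ and $\Psi_3\subset Q_2\cup Q_3$. As $\Psi_1$ and $\Psi_2$ are disjoint, $|P_1|=1$. The claim gives $a=2$ and $|Q_1|=|P_1|=1$. Then $|Q_4|=1$ by Lemma~\ref{lem:two}. If $b\geq2$, choose distinct $f\in Q_3\cap\Psi_1$ and $f'\in Q_3\cap\Psi_3$. For $f_2\in Q_2$ and $f_4\in Q_4$, the cycle $f_4-f$ and the root $f_2-f'$ have product $-1$. But they have no common color in $N$, hence no common spoke, which is impossible. So (P3) holds.
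\end{proof}

\begin{lemma}\label{lem:unit}
If $N$ has a unit, then (P1), (P2), (P4) or (P5) holds.
\end{lemma}
\begin{proof}
Write $N=\Lambda\oplus\Z^k$ with $u_i$ and $\sigma$ as before. In the degenerate case $m\geq3$, since $m^2=\det F\geq8$.

We choose a {\em tree basis} of $\Lambda$. In the degenerate case it is $\{\nu\}$. Otherwise, join the spokes of each tier in order of color, and join each two consecutive tiers by one cycle with $|v|$ as small as possible. Every member has $|v|\leq\sigma+1$. Two members have product $\pm1$ if they share a spoke, and $0$ otherwise.

Call a difference of two spokes of the dual fan a {\em link} if it is thin. List the $u_i$ and then the tree basis, with signs chosen so that $v\geq0$. A member with $v=0$ is a link by ($\dagger$). From any other member we may subtract distinct earlier $u_i$ to obtain a thin vector with $v=1$. No non-zero part of this vector lies in $\ker v$; in the degenerate case this uses that the subtracted values total less than $m$. So it is a link too. Hence links generate $N$, and they connect all the spokes. Moreover, if $U$ is spanned by some of the $u_i$, then:
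\begin{itemize}
\item[($*$)] either some link projects to a unit of $U^\perp$, or $U^\perp=\Lambda$ and each member of the tree basis is the projection of a link.
\end{itemize}
Such projections are thin, and a thin vector has product $0$ or $\pm1$ with every unit.

The units with $v=1$ are the differences of two spokes of different colors in one tier. They are among the $u_i$, so they are mutually orthogonal, and therefore any two share a spoke. Reversing heights if necessary, the only tier with two colors is at height $0$. It has one spoke $f_*$ of one color and $c\geq1$ spokes of the other. Let $T\subset Q_1$ be the set of spokes of negative height. When $T=\emptyset$ we may exchange $Q_1$ and $Q_2$, which exchanges the two patterns.

Let $U$ be spanned by these $c$ units. For $f$ of non-zero height, let $x_f$ be the projection of $f-f_*$ to $U^\perp$. Then
\begin{equation}\label{eq:gram}
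x_f\cdot x_{f'}=\delta_{ff'}+o(f,f')+\begin{cases}1-c&\text{if both $f,f'$ have the color of $f_*$,}\\ 1&\text{if exactly one does,}\\ 0&\text{if neither does,}\end{cases}
\end{equation}
where $o$ is measured from height $0$.

\medskip\noindent
{\bf Case 1: $c\geq2$.}

\smallskip\noindent
{\bf Case 1a: $Q_3$ has the color of $f_*$.}
Then $Q_4=\{f_4\}$. For $f\in Q_3$ we have $x_f^2=3-c$ and $x_f\cdot x_{f_4}=2$. So $c=2$, and these $x_f$ are $b$ orthogonal units. Enlarge $U$ by the corresponding $u_i$, and denote the new projection by a bar. Let $g\in T$. If $g$ has the color of $f_4$, then $\bar x_g\cdot\bar x_{f_4}=-2b$. Otherwise $\bar x_g\cdot\bar x_{f_4}=1+2b$ and $x_f\cdot(x_{f_4}-x_g)=3$. Either way $f_4-g$ is not a link. Since $x_f\cdot x_{f_4}=2$ for every $f\in Q_3$, a link from $f_4$ exists only if $b=1$. If $T=\emptyset$ we have (P2). Otherwise put $y=\bar x_{f_4}-\bar x_{f_3}$, where $Q_3=\{f_3\}$.

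\smallskip\noindent
{\bf Case 1b: $Q_3$ has the other color.}
Then $Q_3=\{f_3\}$. If $T$ is empty or has the color of $f_3$, we have (P1). Otherwise $Q_1=T\cup\{f_*\}$, so $Q_4=\{f_4\}$. Keep $U$, write $\bar x=x$, and put $y=x_{f_4}-x_{f_3}$. For $g\in T$ we have $y\cdot x_g=-c$ and $y\cdot x_{f_3}=0$. So $x_{f_4}-x_g=y+(x_{f_3}-x_g)$ is not thin.

\smallskip
In the remaining situations of both subcases, $T\neq\emptyset$ and no link joins $f_4$ to $T$. Also $\bar x_{f_3}$ has norm $0$ or $2$ and is orthogonal to $y$, while $|y\cdot\bar x_g|\geq2$ for $g\in T$. Up to sign, a link from $f_4$ projects to $y$ or $y+\bar x_{f_3}$, so $y$ is thin. A link leaving $T$ projects to a thin vector $z$ with $|y\cdot z|\geq2$. Hence neither $y$ nor any such $z$ is a unit. The other links project to vectors of norm $0$ or at least $2$. By ($*$), the tree basis contains $\pm y$ and some such $z$. This contradicts $|y\cdot z|\geq2$.

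\medskip\noindent
{\bf Case 2: $c=1$.}
Here $a=1$. If $T\neq\emptyset$ and the pattern is $0101$, then $b=1$ and we have (P1). So we may take the pattern to be $0110$. If $T=\emptyset$ and $b\leq2$, we have (P1) or (P4). Assume therefore that $T\neq\emptyset$ or $b\geq3$. When $T\neq\emptyset$, the block $Q_4$ is a single spoke.

Let $r_1,\dots,r_b$ be the vectors $x_f$ for $f\in Q_3$. They are roots with pairwise products $1$. For $f\in Q_4$ put $y_i=x_f-r_i$. For $g\in T$ and $j\neq i$, equation \eqref{eq:gram} gives
\[ y_i^2=h_f-1,\quad y_i\cdot r_i=0,\quad y_i\cdot r_j=1,\quad x_g\cdot r_i=1,\quad x_g\cdot y_i=-1.\]
So $x_f=y_1+r_1$ is reducible, and $x_f-x_g=y_1+(r_1-x_g)$ is not thin.

\smallskip\noindent
{\bf Case 2a: Some $f\in Q_4$ has height $2$.}
If $b=1$ we have (P2), so let $b\geq2$. The $y_i$ and $r_2-y_1$ are units. For $g\in T$ and $j\neq i$ we have $(r_2-y_1)\cdot x_g=2$ and $y_i\cdot(r_j-x_g)=2$. So no link leaves $T$. Hence $T=\emptyset$ and $b\geq3$. The vectors $r_i-y_1$ with $i\geq2$ are orthonormal, and each has product $1$ with the root $r_1$. So $b=3$, and $r_1-r_2-r_3+2y_1$ has norm $0$. Thus $p=0$ and this vector lies in the radical. Its product with $x_{f'}-x_f$ would be $-2$ for any other $f'\in Q_4$. So $Q_4=\{f\}$ and we have (P5).

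\smallskip\noindent
{\bf Case 2b: All of $Q_4$ has height at least $3$.}
No difference of spokes projects to a unit. By ($*$), $U^\perp=\Lambda$ is linear. After renumbering and changing signs, its tree basis contains $y=y_1$ for some $f\in Q_4$. By Lemma~\ref{lem:clique} we may write $r_i=e_i-e_0$, with all these spokes in one tier. The cycle $y$ avoids $e_0$ and $e_1$, and it has coefficient $+1$ on every other $e_i$. So $b\leq2$, and hence $T\neq\emptyset$.

The tree basis therefore contains the projection $z$ of a link from some $g\in T$ to a spoke outside $T$. Since $|y\cdot z|\leq1$, we have $\pm z=x_g$ or $x_g-r_1$. Then $z$ has product $\pm1$ with both $r_1$ and $y$, so it joins a spoke of $r_1$ to a spoke of $y$. The cycles on these four spokes span a lattice of rank $3$, which contains $r_1$, $y$ and $x_g$. By linear independence it contains neither $r_2$ nor any other $x_{g'}$. So $b=1$, and every link leaving $T$ that projects to a member of the tree basis starts at $g$.

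If $T\neq\{g\}$, the tree basis must then contain some $\pm(x_g-x_{g'})$ with $g'\in T$. This has non-zero product with $z$, so it shares a spoke with $z$, and hence with $r_1$ or $y$. But it is orthogonal to both. So $T=\{g\}$ and we have (P2).
\end{proof}

\section{From lattices to twins}

\begin{lemma}\label{lem:transfer}
Let $M$ and $M'$ be as in Section~\ref{sec:lattices}, with the same $p$ and $q$. Suppose an orientation preserving homeomorphism $M(\gamma)\to M'(\gamma')$ carries $[K_\gamma]$ to $\pm[K_{\gamma'}]$. Then $M$ and $M'$ are twins with the same Turaev torsion, Thurston norm and fiberedness. Furthermore, $K_\delta$ is Floer simple if and only if $K_{\delta'}$ is.
\end{lemma}
\begin{proof}
The pair $(L,v)$ depends only on $Y$, $[K]$ and $q$, and $v\in L^*$ represents $\pm[K_\beta]$. Lemmas~\ref{lem:sharp} and \ref{lem:form} therefore give an isometry $\Lambda(M(\beta))\to\Lambda(M'(\beta'))$ that matches the classes of the cores up to sign. By Lemma~\ref{lem:clique} it is, up to sign, a bijection of spokes that preserves distances. Permutations within tiers are products of reflections in roots, and these act trivially on the discriminant group. So we may assume that, up to sign, the isometry preserves or reverses the vertex basis. It is then realized by an orientation preserving diffeomorphism of the plumbings. The same argument treats $\alpha$ when $p>0$. When $p=0$, both cores have winding number $\pm\sqrt n$ in $S^1\times S^2$.

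The group $H_1(M)$ embeds in $H_1(Y)\oplus\Q$ by inclusion and $\rho$, and its image is determined by linking with $[K]$. As in the proof of Lemma~\ref{lem:alex}, the image of $S$ is determined up to translation by the function $a$. The remaining assertions now follow from (F2) and (F3).
\end{proof}

\begin{theorem}\label{thm:twin}
Every $M$ as in Section~\ref{sec:lattices} has an irreducible, non-Seifert fibered twin $M'$ that lies in $\A\cup\B\cup\CC$ up to mirroring and satisfies the conclusions of Lemma~\ref{lem:transfer}.
\end{theorem}
\begin{proof}
Suppose first that $p=0$ and $F=(2,3,2,2,3)$. Then $C$ has rank $3$. Since $L'$ has units, $L$ has none, so $\Lambda(M(\beta))=L$ has rank $4$. The fillings $\beta$ and $\gamma$ have equal order, so we may mirror $M$ and exchange them. This replaces $F$ by $L$. We may therefore assume that (i) or (ii) of Theorem~\ref{thm:lattices} holds.

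Up to orientation, $Y$ is surgery on a linear chain of unknots with framings $a_1,\dots,a_r$ and consecutive linking numbers $-1$. If $\mu_1,\dots,\mu_r$ are the meridians, then $\pm[K]=\sum(w\cdot x_j)\mu_j$.

In case (i) let $M'=M_3([a_i,\dots,a_1],[a_{i+1},\dots,a_r])$, a member of $\A$ or $\B$. Expanding the two rational surgeries into chains identifies $M'(\infty)$ with the surgery above, and the core has class $\pm(\mu_i+\mu_{i+1})$. When the unfilled component is given framing $2$, the linking matrix is the Gram matrix of $x_1,\dots,x_r,w$. So the slopes $1$ and $2$ have the same self-linking numbers as $\alpha$ and $\beta$, in some order.

In case (ii), $\pm[K]=\mu_{i-1}-\mu_i+\mu_{i+1}=2\mu_i$. The complement of $w$ is the orthogonal sum of $(2)$ and the lattice of the chain $\dots,a_{i-1}-1,a_{i+1}-1,\dots$. The latter therefore has determinant $1$. So changing the framing $a_i=3$ to $1$ produces $S^3$. A meridian of the $i$--th component is a torus knot $T$ in this sphere, and it is non-trivial because both halves of the chain have determinant at least $2$. Surgery on $T$ with coefficient $-\frac12$ relative to the torus framing restores the framing $3$, and the dual knot has class $\pm\mu_i$. Let $M'$ be the corresponding member of $\CC$ or its mirror. By the proof of Theorem~\ref{thm:toroidal}, this surgery is a filling of $M'$ whose core has class $\pm2\mu_i$. It is the largest filling, and the other two have orders $2$ and $n-2$. Homologous knots have the same self-linking numbers modulo $1$, so these two slopes correspond to $\alpha$ and $\beta$.

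The knot $K$ is not null-homologous. Otherwise $L'=F\oplus\langle p/n\rangle$, so $p=0$, and Lemma~\ref{lem:form} would make $F$ unimodular. Hence $M'$ is irreducible. It is not a solid torus, by Lemma~\ref{lem:alex}. Any other Seifert fibered knot exterior has a fibration whose fiber has distance $1$ from every lens space slope, and by parity this cannot hold for three slopes of mutual distance $1$. So $M'$ is not Seifert fibered. After mirroring $M'$ if necessary, Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\end{document}
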